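\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Spanning trees that keep a constant fraction\\ of the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Schramm showed in \cite{BS} that an infinite locally finite graph $G$ with positive vertex Cheeger constant $h(G)$ contains a tree with positive Cheeger constant. We prove that only a universal constant factor has to be lost: $G$ has a spanning forest $F$, and even a spanning tree if $G$ is connected, with $h(F)\geq h(G)/5$. No bound on the degrees is assumed. We also show that $1/5$ cannot be replaced by any number larger than $1/\ln 4$, even for trees that need not be spanning.
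\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a locally finite simple graph. The \textbf{boundary} $\boldsymbol{\partial_G K}$ of $K\subseteq V$ consists of the vertices outside $K$ that have a neighbour in $K$. The \textbf{Cheeger constant} of $G$ is
\[ \boldsymbol{h(G)}:=\inf\left\{ \frac{|\partial_G K|}{|K|}:\ K\subseteq V \text{ is finite and nonempty}\right\}. \]
A \textbf{spanning forest} of $G$ is an acyclic subgraph with vertex set $V$. For a real function $w$ and a finite subset $K$ of its domain we write $\boldsymbol{w(K)}:=\sum_{v\in K}w(v)$.

Solving a problem of Deuber, Simonovits and S\'os \cite{DSS}, Benjamini and Schramm proved in \cite{BS} that if $h(G)>0$, then $G$ contains a tree $T$ with $h(T)>0$. For integer values they obtained an exact result:
\begin{equation}\label{BSint}
\text{if } k\in\mathbb{N} \text{ and } h(G)\geq k, \text{ then } G \text{ has a spanning forest } F \text{ with } h(F)\geq k.
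\end{equation}
This says nothing when $h(G)<1$, and as $h(G)\to 0$ the best earlier guarantee known to us is of order $h(G)^2$. The question left open (see \cite{BS} and \cite{Ben}) is whether there is a universal $\gamma>0$ such that every $G$ contains a tree $T$ with $h(T)\geq \gamma\, h(G)$.\footnote{The source of the question and the order of the earlier bound are quoted from memory. The only result of \cite{BS} on which our proofs depend is \eqref{BSint}.}

We answer this question affirmatively, and the tree can be taken to be spanning whenever $G$ is connected. More precisely, we find a spanning forest $F$ with
\[ h(F)\geq \frac{h(G)}{4+h(G)}. \]
Together with \eqref{BSint} this shows that $\gamma=1/5$ is suitable. It also follows that if $h(G)>0$, then $G$ contains a subdivision of the infinite binary tree in which every edge is replaced by a path of length at most $\lceil 4/h(G)\rceil+1$. For a related problem about finite expanders see \cite{BFK}.

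One step of our proof uses a tool with which Jo\'o \cite{Joo} extended the theorem of Gomory and Hu \cite{GH} to infinite graphs. The optimal cuts of a submodular function can be uncrossed, and a $\subseteq$-minimal optimal cut shows where a partially built tree can be continued. We apply this to the function ``boundary minus weight''. Only the finite form of the argument is needed here, since we reach infinite graphs by compactness. Inside a minimal optimal cut we cancel cycles of a flow and contract at the leaves of its support. These operations are adapted from the work of Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram and Vetta \cite{CKL} on confluent flows, where a logarithmic loss is unavoidable. The new ingredient that avoids such a loss is that a growing piece of the forest stops collecting weight as soon as its weight reaches $1$. From then on it is routed through other pieces, and each piece is used in this way by at most one other.

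\section{Preparations}

A \textbf{network} is a finite loopless digraph on a node set $N$, together with weights $w:N\to(0,\infty)$, capacities $c:N\to[0,\infty)$ and a set $N_0\subseteq N$ of \textbf{exits}. A \textbf{cut} is a subset $X$ of $N\setminus N_0$. Let $\boldsymbol{\Gamma(X)}$ be the set of nodes outside $X$ that receive an arc from $X$, and let
\[ \boldsymbol{b(X)}:=c(\Gamma(X))-w(X). \]
The network is \textbf{feasible} if $b(X)\geq 0$ for every cut $X$. In this case the minimum of $b$ is $b(\varnothing)=0$, and we call a cut $X$ \textbf{optimal} if $b(X)=0$.

\begin{prop}\label{submod}
$b(X)+b(Y)\geq b(X\cap Y)+b(X\cup Y)$ for all cuts $X,Y$. In particular, in a feasible network the intersection and the union of two optimal cuts are optimal.
\end{prop}
\begin{proof}
Put $\overline{X}:=X\cup\Gamma(X)$. Then $\overline{X\cup Y}=\overline{X}\cup\overline{Y}$ and $\overline{X\cap Y}\subseteq\overline{X}\cap\overline{Y}$, so $X\mapsto c(\overline{X})$ is submodular. It differs from $b$ by the modular function $c(X)+w(X)$. The second statement follows from $b\geq0$.
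\end{proof}

\begin{lem}\label{minimal}
In a feasible network let $X$ be a $\subseteq$-minimal nonempty optimal cut and let $Y$ be any optimal cut. Then $X$ contains no node $u\in\Gamma(Y)$ with $c(u)>0$.
\end{lem}
\begin{proof}
Suppose that $u$ is such a node. The cut $X\cap Y$ is optimal and misses $u$, so it is empty by the minimality of $X$. Hence $w(X\cup Y)=w(X)+w(Y)$. On the other hand $\Gamma(X\cup Y)\subseteq\Gamma(X)\cup(\Gamma(Y)\setminus\{u\})$. Thus
\[ b(X\cup Y)\leq b(X)+b(Y)-c(u)<0, \]
contrary to feasibility.
\end{proof}

For a nonnegative function $f$ on the arcs, let $f^{\mathrm{in}}(x)$ and $f^{\mathrm{out}}(x)$ be its sums over the arcs entering and leaving $x$. We call $f$ a \textbf{flow} if
\[ f^{\mathrm{in}}(x)\leq c(x)\ \text{ for } x\in N \qquad\text{and}\qquad f^{\mathrm{out}}(x)=f^{\mathrm{in}}(x)+w(x)\ \text{ for } x\in N\setminus N_0. \]

\begin{prop}\label{flows}
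\leavevmode
\begin{enumerate}
\item A network is feasible if and only if it has a flow.
\item If $f$ is a flow and $X$ is an optimal cut, then no flow enters $X$ from outside, and the nodes of $\Gamma(X)$ receive flow only from $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be a flow and let $X$ be a cut. Denote by $p$ and $q$ the total flow on the arcs leaving and entering $X$ respectively. Then
\[ w(X)=p-q\leq p\leq\sum_{u\in\Gamma(X)}f^{\mathrm{in}}(u)\leq c(\Gamma(X)). \]
This proves feasibility. If $X$ is optimal, then equality holds throughout, which gives statement 2.

Conversely, assume that the network is feasible. Replace each node $x$ by an arc $x^-x^+$ of capacity $c(x)$, and each arc $xy$ by an arc $x^+y^-$ of infinite capacity. Add a source $s$ with arcs $sx^+$ of capacity $w(x)$ for $x\notin N_0$, and a sink $t$ with arcs $x^+t$ of infinite capacity for $x\in N_0$. Consider an $s$--$t$ cut of finite capacity, and let $X$ consist of those $x$ for which $x^+$ is on the side of $s$. Then $X\cap N_0=\varnothing$, and the capacity is at least
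\[ w(N\setminus(N_0\cup X))+c(\Gamma(X))\geq w(N\setminus N_0). \]
By the max-flow min-cut theorem some $s$--$t$ flow saturates all arcs leaving $s$. Its values on the arcs $x^+y^-$ form a flow in our sense.
\end{proof}

We state our main result first in a finite and more structural form. It will be proved in Section \ref{existence}.

\begin{thm}\label{main}
Let $H=(V,E)$ be a finite graph, let $Z\subseteq V$ and let $w:V\to(0,\eta]$. Assume that
\[ w(K)\leq|\partial_H K|\quad\text{for every } K\subseteq V\setminus Z. \]
Then there are a spanning forest $F$ of $H$, a partition $\mathcal{P}$ of $V$ and sets $T_P\subseteq V$ $(P\in\mathcal{P})$ such that
\begin{enumerate}
\item $w(P)<2+\eta$ for every $P\in\mathcal{P}$,
\item every $T_P$ contains $P$, meets $Z$ and induces a connected subgraph of $F$,
\item every vertex belongs to $T_P$ for at most two $P\in\mathcal{P}$.
\end{enumerate}
\end{thm}

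\begin{cor}\label{weighted}
Let $G=(V,E)$ be locally finite and let $w:V\to(0,\eta]$ satisfy $w(K)\leq|\partial_G K|$ for every finite $K\subseteq V$. Then $G$ has a spanning forest $F$ such that every finite $K\subseteq V$ satisfies
\begin{equation}\label{ineq}
w(K)+w(\partial_F K)\leq(4+2\eta)\,|\partial_F K|.
\end{equation}
\end{cor}
\begin{proof}
Fix a finite $W\subseteq V$. Let $Z:=\partial_G W$ and $H:=G[W\cup Z]$. Since $\partial_H K=\partial_G K$ for $K\subseteq W$, Theorem \ref{main} provides $F$, $\mathcal{P}$ and the sets $T_P$. Let $K\subseteq W$. If $P\in\mathcal{P}$ meets $K$, then the connected set $T_P$ meets both $K$ and $Z$, so it meets $\partial_F K$. If $P$ meets $\partial_F K$, then so does $T_P$. Hence $K\cup\partial_F K$ is covered by those $P$ for which $T_P$ meets $\partial_F K$. There are at most $2|\partial_F K|$ of them, each of weight less than $2+\eta$, and \eqref{ineq} follows.

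Let $\mathcal{F}_W$ be the set of spanning forests of $G$ that satisfy \eqref{ineq} for all $K\subseteq W$. We have just seen that it is nonempty. It is closed in the compact space $\{0,1\}^E$, because cycles are finite and \eqref{ineq} depends only on the finitely many edges incident with $K$. Since $\mathcal{F}_{W\cup W'}\subseteq\mathcal{F}_W\cap\mathcal{F}_{W'}$, some forest belongs to every $\mathcal{F}_W$.
\end{proof}

\begin{cor}\label{cheeger}
Every locally finite graph $G$ has a spanning forest $F$ with
\[ h(F)\geq\max\left\{\frac{h(G)}{4+h(G)},\ \lfloor h(G)\rfloor\right\}\geq\frac{h(G)}{5}. \]
If $G$ is connected, then $F$ can be chosen to be a spanning tree.
\end{cor}
\begin{proof}
We may assume that $h:=h(G)>0$. Apply Corollary \ref{weighted} with $w\equiv\eta:=h$. Then \eqref{ineq} reads $h|K|\leq(4+h)|\partial_F K|$. This gives the first term of the maximum, and \eqref{BSint} gives the second. The first term is at least $h/5$ for $h\leq1$, and the second is at least $h/2$ for $h\geq1$. If $G$ is connected, we extend $F$ to a spanning tree, which does not shrink any boundary.
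\end{proof}

\section{A counterexample}

In view of \eqref{BSint} one might hope that nothing has to be lost, at least asymptotically. In this section we show that this fails for small Cheeger constants. The reason is that a tree has to grow faster than a general graph in order to have the same expansion.

\begin{lem}\label{reserve}
Let $T$ be a locally finite tree with root $o$ and $h(T)\geq\delta>0$. Then there are a subtree $T'$ containing $o$ and a function $r:V(T')\to[0,1]$, positive except possibly at $o$, such that
\[ \sum_{u\text{ is a child of }v\text{ in }T'}r(u)\geq r(v)+\delta\quad\text{for every } v\in V(T'). \]
\end{lem}
\begin{proof}
Let $\mathcal{K}_v$ be the family of finite connected vertex sets of $T$ whose vertex closest to $o$ is $v$. For $K\in\mathcal{K}_v$ let $d(K)$ be the number of vertices outside $K$ whose parent is in $K$. Put
\[ r(v):=\min\Big\{1,\ \inf_{K\in\mathcal{K}_v}\big(d(K)-\delta|K|\big)\Big\}. \]
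From $h(T)\geq\delta$ we get $r(o)\geq0$, and $r(v)\geq-1$ for all $v$. A member $K$ of $\mathcal{K}_v$ consists of $v$ and, independently for each child $u$ of $v$, either nothing or a set $K_u\in\mathcal{K}_u$. These two options contribute $1$ and $d(K_u)-\delta|K_u|$ respectively to $d(K)-\delta|K|$. Therefore $r(v)+\delta\leq\sum_u r(u)$, where $u$ runs over the children of $v$. This remains true if the nonpositive terms are omitted. Let $T'$ be the component of $o$ in the subgraph induced by $o$ and the vertices $v$ with $r(v)>0$.
\end{proof}

Fix $0<h\leq1$. Let $L_0,L_1,\dots$ be disjoint sets with $|L_0|=1$ and $|L_{i+1}|=\lceil hs_i\rceil$, where $s_i:=|L_0|+\dots+|L_i|$. The graph $\boldsymbol{G_h}$ is obtained by joining every vertex of $L_i$ to every vertex of $L_{i+1}$ for all $i$.

\begin{claim}
$h(G_h)=h$, and $s_i=O((1+h)^i)$.
\end{claim}
\begin{proof}
If $L_i$ is the last layer that meets a finite set $K$, then $|K|\leq s_i$ and the boundary of $K$ contains $L_{i+1}$. Thus $h(G_h)\geq h$, and the sets $L_0\cup\dots\cup L_i$ show that equality holds. The second statement follows from $s_{i+1}+1/h\leq(1+h)(s_i+1/h)$.
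\end{proof}

\begin{claim}
Every tree $T\subseteq G_h$ satisfies $h(T)\leq h/(\ln4-h)$.
\end{claim}
\begin{proof}
Suppose that $\delta:=h(T)>0$. Pick a root, take $T'$ and $r$ from Lemma \ref{reserve}, and let $\lambda:=4^{1/(1+\delta)}$. Let $v\in V(T')$ have the children $u_1,\dots,u_k$ in $T'$ (so $k\geq 1$), and put $\sigma:=r(v)+\delta$. We have $\lambda^\sigma\leq4$, and $k\geq4^{1-1/k}$ holds for every positive integer $k$. Hence by convexity
\[ \sum_{j=1}^k\lambda^{r(u_j)}\geq k\lambda^{\sigma/k}\geq\lambda^{\sigma}=\lambda^\delta\lambda^{r(v)}. \]
By induction the sum of $\lambda^{r(v)}$ over the $n$-th level of $T'$ is at least $\lambda^{\delta n}$, so this level has at least $\lambda^{\delta n-1}$ vertices. The ball of radius $n$ around the root in $G_h$ has $O((1+h)^n)$ vertices, and therefore $\lambda^\delta\leq1+h$. Taking logarithms we obtain $\frac{\delta}{1+\delta}\ln4\leq h$, which is the desired inequality.
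\end{proof}

Letting $h\to0$ we see that the best universal constant $\gamma$ lies between $1/5$ and $1/\ln4\approx0.72$. We do not know its exact value.

\begin{rem}
Lemma \ref{reserve} also yields the binary tree promised in the Introduction. Let $h(G)>0$, and apply the lemma with $\delta=h(G)/(4+h(G))$ to a component of the forest in Corollary \ref{cheeger}. Every vertex of $T'$ has a child, and $r$ increases by at least $\delta$ from a vertex to an only child. Hence from any non-root vertex we reach a vertex with at least two children in fewer than $1/\delta$ steps. Keeping two children at each such vertex, we get a subdivided binary tree whose subdividing paths have length at most $\lceil1/\delta\rceil=\lceil4/h(G)\rceil+1$. The growth of $G_h$ shows that the order $1/h(G)$ cannot be improved.
\end{rem}

\begin{rem}
Corollary \ref{cheeger} has no analogue for the edge boundary. Repeat the construction above with $|L_i|=i+1$. Every vertex has two more neighbours in the next layer than in the previous one, so at least $2|K|$ edges leave each finite set $K$. However, the graph has polynomial growth, so every subtree has balls with an arbitrarily small ratio of outgoing edges to vertices.
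\end{rem}

\section{Existence of the forest}\label{existence}

We turn to the proof of Theorem \ref{main}. Let $H=(V,E)$, $Z$, $w$ and $\eta$ be as in its statement.

A \textbf{configuration} consists of a spanning forest $F$ of $H$ and a partition $\mathcal{P}$ of $V$, in which every part is labelled \textbf{free}, \textbf{loose} or \textbf{fixed}, together with capacities, territories and owners subject to the following conditions.

\begin{enumerate}[label=(C\arabic*)]
\item Every free or loose part is the vertex set of a component of $F$.
\item Every free part $U$ has a capacity $c(U)\in[0,1]$ with $w(U)+c(U)\leq1+\eta$. Every other part $P$ satisfies $w(P)<2+\eta$.
\item Every fixed part $P$ has a \textbf{territory} $T_P\supseteq P$, which is a union of fixed parts and induces a connected subgraph of $F$. Moreover, $w(P)\geq1$ or $T_P\cap Z\neq\varnothing$. Every vertex lies in the territories of at most two fixed parts.
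\item Every loose part $S$ has at most one \textbf{owner}. The owner is a fixed part whose territory is joined to $S$ by an edge of $H$.
\end{enumerate}

For a free or loose part $P$ we put $T_P:=P$, but we do not call this set a territory. The \textbf{network of the configuration} has node set $\mathcal{P}$, and the weight of a node $P$ is $w(P)$. Free parts have the capacities given in (C2), and all other parts have capacity $M:=w(V)+1$. A part $P$ is an exit if $T_P\cap Z\neq\varnothing$. There are two kinds of arcs:
\begin{itemize}
\item an arc $PU$ whenever $U$ is free, $P\neq U$ and $H$ has an edge between $T_P$ and $U$,
\item an arc $PS$ whenever $P$ is the owner of the loose part $S$.
\end{itemize}
Note that no arc enters a fixed part, and that all arcs leaving a loose part end at free parts. We call the configuration \textbf{feasible} if its network is feasible.

The edgeless forest, with all singletons as free parts of capacity $1$, is a configuration. It is feasible by the hypothesis of Theorem \ref{main}. Call a feasible configuration \textbf{extremal} if its \textbf{cost}
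\[ 2\cdot(\text{number of free parts})+(\text{number of loose parts}) \]
is as small as possible. We will show that all parts of an extremal configuration are fixed.

Each of the next three claims is proved by constructing a configuration of smaller cost together with a flow in its network, which is impossible by Proposition \ref{flows}/1. Whenever we add an edge to $F$, it leaves a free or loose part, so by (C1) no cycle is created.

\begin{claim}\label{loose}
In an extremal configuration every loose part $S$ satisfies $w(S)<1$ and $S\cap Z=\varnothing$.
\end{claim}
\begin{proof}
Otherwise we declare $S$ to be fixed, with territory $S$. This reduces the cost. If $S$ had no owner, then the network does not change and we are done.

Suppose that $S$ had an owner $P$. Add to $F$ an edge of $H$ between $T_P$ and $S$, and replace $T_P$ by $T_P\cup S$. The vertices of $S$ were in no territory before, and now they are in exactly two. Thus (C1)--(C4) hold. The arc $PS$ disappears, but for every arc $SU$ the new network has an arc $PU$.

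Let $f$ be a flow of the old network. If $S$ meets $Z$, then both $S$ and $P$ are now exits, and we simply forget the value $f(PS)$. If $S$ does not meet $Z$, then $f^{\mathrm{out}}(S)=f(PS)+w(S)$. In this case we move a total amount $f(PS)$ from the arcs $SU$ to the corresponding arcs $PU$. The outflow of $P$ and the inflows of the free parts are the same as before, while $S$ receives nothing and sends out $w(S)$. In both cases we obtain a flow of the new network.
\end{proof}

\begin{claim}\label{free}
Let $f$ be a flow in the network of an extremal configuration, and let $U$ be a free part. Then $f^{\mathrm{in}}(U)>0$, and it is not the case that all of this inflow comes from one loose or fixed part.
\end{claim}
\begin{proof}
If $f^{\mathrm{in}}(U)=0$, declare $U$ to be loose, without an owner. If all the inflow comes from a fixed part $P$, declare $U$ to be loose, with owner $P$. In either case we get a configuration of smaller cost. Only arcs without flow disappear, so $f$ remains a flow.

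Now suppose that all the inflow comes from a loose part $S$. Add to $F$ an edge of $H$ between $S$ and $U$, and replace these two parts by the loose part $S\cup U$. It inherits the owner of $S$, if there is one. By Claim \ref{loose} and (C2) we have
\[ w(S\cup U)<1+(1+\eta), \]
so this is a configuration, and its cost is smaller. Let the new part receive what $S$ received, and let it send to each remaining free part what $S$ and $U$ sent there together. If $S\cup U$ is not an exit, then neither $S$ nor $U$ was one, and its outflow exceeds its inflow by exactly $w(S)+w(U)$. Hence we have a flow again.
\end{proof}

\begin{claim}\label{leaf}
Let $f$ be a flow in the network of an extremal configuration, and let $S$ be a loose part with $f^{\mathrm{in}}(S)=0$. Then $S$ sends positive flow to at least two parts.
\end{claim}
\begin{proof}
By Claim \ref{loose} the part $S$ is not an exit, so $f^{\mathrm{out}}(S)=w(S)>0$. Suppose that all of this goes to a single part $U$. Then $U$ is free and $w(S)\leq c(U)$. Add to $F$ an edge of $H$ between $S$ and $U$, and replace these two parts by the free part $S\cup U$ with capacity $c(U)-w(S)$. The sum of its weight and its capacity is $w(U)+c(U)$, so we obtain a configuration of smaller cost.

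Let the new part send what $U$ sent, and let it receive what $U$ received from the parts other than $S$. Compared with $U$, its inflow and its capacity have both decreased by $w(S)$, and its weight has increased by $w(S)$. It is an exit exactly if $U$ was one. No arc at $S$ other than $SU$ carried flow, so the result is a flow of the new network.
\end{proof}

It remains to find a place where one of these reductions applies. This is provided by a minimal optimal cut.

\begin{lem}\label{nofree}
An extremal configuration has no free part.
\end{lem}
\begin{proof}
Suppose that it has one. Go through the free parts one by one, and lower the capacity of each to the least nonnegative value for which the network stays feasible. The result is still an extremal configuration, and we work with it from now on. By Claim \ref{free} all free parts have positive capacity. Hence when we lowered $c(U)$, we were stopped by a cut $Y_U$ with $U\in\Gamma(Y_U)$ and $b(Y_U)=0$. The later steps do not increase $b$ and preserve feasibility, so $Y_U$ is still optimal at the end.

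The cuts $Y_U$ are nonempty, so we can choose a $\subseteq$-minimal nonempty optimal cut $X$. By Lemma \ref{minimal}, applied to each $Y_U$, the cut $X$ contains no free part. On the other hand, $\Gamma(X)$ contains only free parts, because $c(\Gamma(X))=w(X)<M$.

Choose a flow $f$ that is positive on as few arcs as possible. Let $B$ be the undirected graph on $X\cup\Gamma(X)$ formed by the arcs that have their tail in $X$ and carry positive flow. By Proposition \ref{flows}/2, every arc with positive flow whose head is in $X\cup\Gamma(X)$ belongs to $B$.

\begin{claim}\label{forest}
$B$ is a forest.
\end{claim}
\begin{proof}
Otherwise traverse a cycle of $B$ in a direction in which at least one arc is used backwards. Let $\varepsilon$ be the least value of $f$ on the backward arcs. Add $\varepsilon$ on the forward arcs and subtract it on the backward ones. This does not change $f^{\mathrm{out}}-f^{\mathrm{in}}$ at any node.

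Let us check the capacities. All arcs of $B$ at a node of $\Gamma(X)$ enter that node, so its inflow is unchanged. If the inflow of a node in $X$ changes, then this node is a loose part whose owner $P$ is in $X$. As $P$ is not an exit and no arc enters it, its outflow is still $w(P)<M$. Thus we have a flow that is positive on fewer arcs than $f$, a contradiction.
\end{proof}

\begin{claim}\label{degrees}
$B$ has no isolated node. Every leaf of $B$ is a fixed part, and its neighbour is a loose part that has at least two free neighbours in $B$.
\end{claim}
\begin{proof}
A node of $\Gamma(X)$ is free and receives flow only from $X$, hence only from loose and fixed parts. By Claim \ref{free} its degree in $B$ is at least two. No node of $X$ is an exit, so each of them sends out positive flow. A loose part in $X$ therefore has degree at least two if it receives flow, and the same holds by Claim \ref{leaf} if it does not.

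Let $P\in X$ be a fixed part of degree one. Since $P$ is not an exit, (C3) gives $w(P)\geq1$, and the only arc of $B$ at $P$ carries $w(P)$. If the head of this arc were free, then its capacity would be at most $1$, and all of its inflow would come from $P$. Claim \ref{free} excludes this, so the head is a loose part $S$, and $S\in X$. It sends $w(P)+w(S)>1$ to free parts of capacity at most $1$, so it uses at least two of them.
\end{proof}

By Claim \ref{degrees}, deleting the leaves of $B$ results in a nonempty finite graph with minimum degree at least two. Such a graph contains a cycle, which contradicts Claim \ref{forest}.
\end{proof}

To finish the proof of Theorem \ref{main}, take an extremal configuration. In a feasible network every node without outgoing arcs is an exit, since the weights are positive. There are no free parts by Lemma \ref{nofree}, so a loose part would have no outgoing arcs and would meet $Z$. This is ruled out by Claim \ref{loose}. Hence all parts are fixed and the network has no arcs at all. Consequently every part is an exit, that is, every territory meets $Z$. The remaining assertions of Theorem \ref{main} are contained in (C2) and (C3). \qed

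\end{document}
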